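\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\ddiv}{div}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{rem}[tw]{Remark}
\numberwithin{equation}{section}

\title{Chemically reacting compressible Stokes mixtures -- a short proof of convergence to weak solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mucha, Ne\v{c}asov\'a and Szlenk proved that parabolic approximations of a reacting compressible Stokes mixture converge to a weak solution, provided that the densities stay away from zero. We give a short proof of this theorem, including the uniform bounds on which it rests.

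Compactness follows from two $L^2$ inequalities. Diffusion bounds the oscillations of the components by those of the total density. The continuity equation bounds the growth of the latter by the former, and the linear Gronwall lemma ends the argument. No change of variables, kernel compactness criterion or $BMO$ estimate is needed. We also construct the approximate solutions by a single Galerkin limit and treat mixtures with non-diffusing components.
\end{abstract}

\noindent
\textbf{keywords:} compressible Stokes system, reacting mixtures, weak solutions, compactness of densities

\section{Description of the system}

The diffusion fluxes in a compressible mixture add up to zero. Diffusion therefore acts on the composition, while the total density is only transported; see \cite{Gi} for the general theory. For large data this makes the strong convergence of approximate densities the central problem. Mucha, Ne\v{c}asov\'a and Szlenk \cite{MNS} solved it for a slowly moving reacting mixture with positive densities. The aim of this paper is a simpler proof of their theorem.

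Let $\Omega\subset\mathbb{R}^3$ be a bounded open set of class $C^{2,\theta}$, $0<\theta\le1$, and put $Q_t=(0,t)\times\Omega$. We take $\Omega$ connected, since its finitely many components can be treated separately. The densities $\vec\vr=(\vr_1,\dots,\vr_N)$ and the velocity $u$ are to satisfy in $Q_T$
\begin{equation}\label{system}
\begin{aligned}
\partial_t\vr_i+\ddiv(\vr_iu)-\ddiv F_i&=\omega_i(\vec\vr\,),\qquad i=1,\dots,N,\\
-\mu\Delta u-(\mu+\lambda)\nabla\ddiv u+\nabla p(\vec\vr\,)&=0,
\end{aligned}
\end{equation}
with $\mu>0$, $\lambda+\frac23\mu>0$ and $\vr_i(0)=\vr_{0,i}$. On $\partial\Omega$ we require
\begin{equation}\label{slip}
u\cdot n=0,\qquad (2\mu\,\mathbb{D}u\,n+fu)\times n=0,\qquad F_i\cdot n=0,
\end{equation}
where $\mathbb{D}u$ is the symmetric gradient and $f>0$ is a constant. Writing $\vr=\sum_i\vr_i$, the constitutive relations are
\begin{equation}\label{flux}
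p=\sum_{i=1}^Np_i(\vr_i),\qquad p_i(\vr_i)=\frac{\vr_i^{\gamma_i}}{m_i},\qquad F_i=\nabla p_i-\frac{\vr_i}{\vr}\nabla p,
\end{equation}
with $m_i>0$ and $\gamma_i>1$.

The reaction is irreversible. If $S$ denotes the set of its products, the rates $\omega_i\in C^1([0,\infty)^N)$ satisfy
\begin{equation}\label{omega}
\sum_{i=1}^N\omega_i=0,\qquad \omega_i\ge0\ \text{ for }i\in S,\qquad \omega_i\le0\ \text{ for }i\notin S,\qquad \omega_i\ge0\ \text{ when }\vr_i=0.
\end{equation}
As in \cite{MNS}, we assume throughout that
\begin{equation}\label{gammas}
2\gamma_{\max}<3\gamma_{\min}-\gamma_S+1,
\end{equation}
where $\gamma_{\max}=\max_i\gamma_i$, $\gamma_{\min}=\min_i\gamma_i$ and $\gamma_S=\max_{i\in S}\gamma_i$.

\subsection{Main results}

We first fix the notion of solution. On $V=\{v\in H^1(\Omega;\mathbb{R}^3): v\cdot n=0\text{ on }\partial\Omega\}$ the form
\[
a(u,\phi)=\int_\Omega\big(2\mu\,\mathbb{D}u:\mathbb{D}\phi+\lambda\ddiv u\ddiv\phi\big)+f\int_{\partial\Omega}u\cdot\phi
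\]
is coercive by Korn's inequality. Hence there is a bounded linear operator $\cU\colon L^2(\Omega)\to V$ defined by
\[
a(\cU\pi,\phi)=\int_\Omega\pi\ddiv\phi\qquad\text{for all }\phi\in V.
\]
The approximate system is obtained by adding $\eps\Delta\vr_i$, with the Neumann condition, to the right hand side of the $i$-th equation of \eqref{system}. Its weak form is
\begin{equation}\label{approx}
\langle\partial_t\vr_i,\zeta\rangle=\int_\Omega\Big((\vr_iu-F_i-\eps\nabla\vr_i)\cdot\nabla\zeta+\omega_i(\vec\vr\,)\zeta\Big),\qquad u=\cU p(\vec\vr\,),
\end{equation}
for all $\zeta\in H^1(\Omega)$ and a.e.\ $t$. The initial values $\vr_i(0)=\vr_{0,i,\eps}$ satisfy, for a fixed $M_0$,
\begin{equation}\label{data}
\vr_{0,i,\eps}\ge0,\qquad \sum_i\vr_{0,i,\eps}\le M_0,\qquad \vr_{0,i,\eps}\to\vr_{0,i}\ \text{ in }L^2(\Omega)\text{ as }\eps\to0.
\end{equation}
A \emph{weak solution} of \eqref{approx} with $\eps>0$ is one for which
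\[
0\le\vr_i\in L^\infty(Q_T),\qquad \sqrt{\vr_i}\in L^2(0,T;H^1),\qquad \partial_t\vr_i\in L^2(0,T;(H^1)^*).
\]
Quotients by a density are set to zero where it vanishes. For densities bounded away from zero the second condition just means $\vr_i\in L^2(0,T;H^1)$, so we recover the class used in \cite{MNS}. No bound uniform in $\eps$ is part of the definition.

We begin with an auxiliary existence result.

\begin{tw}\label{appr_th}
For all $\eps,T>0$ the system \eqref{approx} has a weak solution. Every weak solution satisfies
\begin{equation}\label{bounds}
\|\vr\|_{L^\infty(Q_T)}+\|\ddiv u\|_{L^\infty(Q_T)}+\|u\|_{L^2(0,T;H^1)}
+\sum_i\Big\|\frac{F_i}{\sqrt{\vr_i}}\Big\|_{L^2(Q_T)}
+\sqrt\eps\sum_i\big\|\nabla\vr_i^{\gamma_i/2}\big\|_{L^2(Q_T)}\le C,
\end{equation}
with $C$ independent of $\eps$ and $T$.
\end{tw}

For $\eps=0$ the densities need not have gradients, so the fluxes have to be rewritten. Let
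\[
h_i=\frac{p_i}{\gamma_i-1},\qquad q_{ij}=h_i'(\vr_i)-h_j'(\vr_j).
\]
Since $\nabla p_i=\vr_i\nabla h_i'(\vr_i)$, for positive densities \eqref{flux} gives
\begin{equation}\label{Fq}
F_i=\sum_{j=1}^N\frac{\vr_i\vr_j}{\vr}\nabla q_{ij},\qquad\qquad \nabla q_{ij}=\frac{F_i}{\vr_i}-\frac{F_j}{\vr_j}.
\end{equation}
By a weak solution of \eqref{system}--\eqref{flux} we mean a solution of \eqref{approx} with $\eps=0$ that has bounded positive densities, $q_{ij}\in L^2(0,T;H^1)$, and $F_i$ given by \eqref{Fq}. The fluxes have the same meaning in \cite{MNS}, where they are expanded in the differences $q_{j,j+1}$. The main theorem of that paper, \cite[Theorem 1.3]{MNS}, reads as follows.

\begin{tw}\label{positive_th}
Let $(\vec\vr_\eps,u_\eps)$, $\eps\to0$, be any sequence of weak solutions of \eqref{approx} with $\vr_{i,\eps}\ge c>0$ in $Q_T$ for all $i$. Then, along a subsequence,
\[
\vr_{i,\eps}\to\vr_i\ \text{ in }L^r(Q_T)\text{ for all }r<\infty,\qquad u_\eps\to u\ \text{ in }L^2(0,T;H^1),\qquad F_{i,\eps}\rightharpoonup F_i\ \text{ in }L^2(Q_T),
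\]
and $(\vec\vr,u)$ is a weak solution of \eqref{system}--\eqref{flux} with the initial values $\vr_{0,i}$.
\end{tw}

The passage to a subsequence is implicit in \cite{MNS}, where the proof is also by compactness.

The idea of our proof is to compare the sequence directly with its weak limit $\vec\vr$. We show that
\[
\|\vec\vr_\eps-\vec\vr\,\|_{L^2(Q_t)}^2\le C\|\vr_\eps-\vr\|_{L^2(Q_t)}^2+o(1),\qquad
\|(\vr_\eps-\vr)(t)\|_{L^2(\Omega)}^2\le C\|\vec\vr_\eps-\vec\vr\,\|_{L^2(Q_t)}^2+o(1).
\]
The first inequality comes from the convexity of $h_i$ and the bound on $\nabla q_{ij,\eps}$. The second is the $L^2$ balance for the continuity equation. Besides the bounds \eqref{bounds}, it uses only that $\cU$ is linear and bounded.

\begin{rem}
Theorem \ref{appr_th} replaces the intermediate result \cite[Theorem 1.2]{MNS}, but the lists of bounds differ in two places. The $BMO$ bound on $\nabla u$ stated there is not needed here and is not reproved. Instead of a bound on $\sqrt\eps\vr_i$ in $L^2(0,T;H^1)$ we have the last term of \eqref{bounds}. It controls $\sqrt\eps\nabla\vr_i$ if $\vr_i\ge c$ or if $\gamma_i\le2$ (the construction in \cite{MNS} is written out for $\gamma_i=2$). Neither difference affects Theorem \ref{positive_th}.
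\end{rem}

The paper is organized as follows:
\begin{itemize}
\item Section \ref{apriori_sect} proves \eqref{bounds}, directly for weak solutions.
\item Section \ref{existence_sect} constructs the approximate solutions. The proof of Theorem \ref{positive_th} does not depend on it.
\item Section \ref{limit_sect} contains the limit $\eps\to0$, which is the main simplification.
\item Section \ref{general_sect} extends the argument to mixtures in which some components do not diffuse.
\end{itemize}

\subsection{Bibliographical remarks}

The proof in \cite{MNS} inverts the map $\vec\vr\mapsto(q_{12},\dots,q_{N-1,N},\vr)$ by Hadamard's theorem and then applies the compactness criterion of Bresch and Jabin \cite{BJ}. The resulting estimate is closed with maximal functions in $BMO$, the logarithmic inequality of \cite{MR} and an Osgood type lemma. None of these tools appears below. We do take two things from \cite{MNS}: the use of the gradients of $q_{ij}$, and the scheme of the $L^\infty$ bound in Lemma \ref{apriori}. The linear estimate behind that bound is derived there from the vorticity and rot--div systems and the $L^r$ theory of the momentum equation. Here it is derived from the scalar Neumann problem.

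For related Navier--Stokes mixtures, Dreyer, Druet, Gajewski and Guhlke \cite{DDGG} take the total density and the relative chemical potentials as new variables, and then use the weak continuity of the effective viscous flux due to Lions \cite{Li}; see also \cite{BJPZ,Dr}. Our argument needs neither this identity nor monotonicity of the pressure in $\vr$.

Its individual ingredients have well known sources. The comparison of renormalized equations for a sequence and its limit goes back to \cite{Li}, and \eqref{product} below is a simple case of Lemma 5.1 of that book. Feireisl \cite{Fe} applied Gronwall's lemma to a defect of convergence in order to treat non-monotone pressures. For a single fluid, Bresch and Burtea \cite{BB} obtained compactness in the Stokes system without the effective flux, by means of a different defect. Step I in Section \ref{limit_sect} is a monotonicity argument in the spirit of Alt and Luckhaus \cite{AL}. The use of entropy variables in Section \ref{existence_sect} follows \cite{AL,Ju}.

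\section{A priori estimates}\label{apriori_sect}

In this section the constants do not depend on $\eps$, $T$ or the solution, unless stated otherwise. We put $\nu=2\mu+\lambda>0$ and write $\|\cdot\|_r$ for the norm in $L^r(\Omega)$.

\begin{lem}\label{apriori}
There is a constant $M\ge M_0$ such that every weak solution of \eqref{approx} satisfies $\vr\le M$ and \eqref{bounds}.
\end{lem}

We need one linear estimate, which is proved at the end of the section.

\begin{lem}\label{linear}
If $3<r\le4$ and $\pi\in L^r(\Omega)$, then $\|\nu\ddiv\cU\pi-\pi\|_\infty\le C_r\|\pi\|_r$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{apriori}]
Let $R=\max\{\|\vr\|_{L^\infty(Q_T)},2N,2M_0\}$.

\smallskip
{\bf Step I.} We test \eqref{approx} with $h_i'(\vr_i+\delta)$ and let $\delta\downarrow0$. The limit is justified by dominated convergence since, with constants depending on $R$ and $\eps$,
\[
|\vr_iu-F_i-\eps\nabla\vr_i|\le C\sqrt{\vr_i}\Big(|u|+\sum_j|\nabla\sqrt{\vr_j}|\Big),\qquad
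\sqrt{\vr_i}\,|\nabla h_i'(\vr_i+\delta)|\le C|\nabla\sqrt{\vr_i}|.
\]
We have $\int_\Omega u\cdot\nabla p=-a(u,u)$. Moreover, $\sum_iF_i=0$ gives
\begin{equation}\label{dissipation}
\sum_iF_i\cdot\frac{\nabla p_i}{\vr_i}=\sum_iF_i\cdot\Big(\frac{F_i}{\vr_i}+\frac{\nabla p}{\vr}\Big)=\sum_i\frac{|F_i|^2}{\vr_i}.
\end{equation}
Summing over $i$, we therefore obtain
\begin{multline}\label{energy}
\sum_i\int_\Omega h_i(\vr_i(t))+\int_0^ta(u,u)+\sum_i\int_{Q_t}\Big(\frac{|F_i|^2}{\vr_i}+\frac{4\eps}{\gamma_im_i}\big|\nabla\vr_i^{\gamma_i/2}\big|^2\Big)\\
=\sum_i\int_\Omega h_i(\vr_{0,i,\eps})+\sum_i\int_{Q_t}\omega_i\,h_i'(\vr_i)\le CR^{\gamma_S-1}.
\end{multline}
In the last inequality we dropped the nonpositive terms with $i\notin S$. For $i\in S$ we used $\omega_i\ge0$ together with $\int_{Q_t}\omega_i\le\int_\Omega\vr(t)\le M_0|\Omega|$, which follows by taking $\zeta=1$.

\smallskip
{\bf Step II.} By \eqref{energy}, $\|p(t)\|_1\le CR^{\gamma_S-1}$, and clearly $\|p(t)\|_\infty\le CR^{\gamma_{\max}}$. Hence
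\[
\|p(t)\|_r\le CR^{\tilde\gamma},\qquad \tilde\gamma=\Big(1-\frac1r\Big)\gamma_{\max}+\frac{\gamma_S-1}{r}.
\]
Condition \eqref{gammas} says that $\tilde\gamma<\gamma_{\min}$ for $r=3$. We fix $r\in(3,4]$ for which this is still true. Wherever $\vr>R/2$, some component exceeds $R/(2N)\ge1$, so Lemma \ref{linear} yields
\[
\nu\ddiv u\ge C^{-1}R^{\gamma_{\min}}-CR^{\tilde\gamma}\ge0\qquad\text{on }\{\vr>R/2\},
\]
provided that $R$ exceeds a constant $R_*$. The total density solves $\partial_t\vr+\ddiv(\vr u)=\eps\Delta\vr$. Testing this equation with $(\vr-\kappa)_+$, $\kappa>0$, we get
\begin{equation}\label{level}
\frac{\dd}{\dd t}\int_\Omega(\vr-\kappa)_+^2\le-\int_\Omega(\vr^2-\kappa^2)_+\ddiv u.
\end{equation}
If $R>R_*$, the choice $\kappa=R/2\ge M_0$ gives $\vr\le R/2$, which forces $R=\max\{2N,2M_0\}$. In either case $R\le M:=\max\{R_*,2N,2M_0\}$. Now \eqref{bounds} follows from \eqref{energy} and Lemma \ref{linear}.
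\end{proof}

For Lemma \ref{linear} we recall two classical facts on the Neumann Laplacian in a bounded $C^{1,\alpha}$ domain in $\mathbb{R}^3$. They can be found, for more general operators, in \cite[Theorem 1.1 and Sections 5, 8]{KLS}.

\begin{prop}\label{neumann}
\textup{(a)} There is a function $\Gamma(y,x)$, of class $C^1$ in $y\in\overline\Omega\setminus\{x\}$, with
\[
|\Gamma(y,x)|\le C|x-y|^{-1},\qquad |\nabla_y\Gamma(y,x)|\le C|x-y|^{-2},
\]
such that $\psi=\int_\Omega\Gamma(\cdot,x)\xi(x)\,\dd x$ solves $-\Delta\psi=\xi$, $\partial_n\psi=0$ for every $\xi\in C_c^\infty(\Omega)$ with zero mean.

\textup{(b)} Let $3<r\le4$. If $w\in H^1(\Omega)$ satisfies $\int_\Omega\nabla w\cdot\nabla\zeta=\int_\Omega(A\cdot\nabla\zeta+A_0\zeta)+\int_{\partial\Omega}b\,\zeta$ for all $\zeta\in H^1(\Omega)$, then
\[
\|\nabla w\|_r\le C\big(\|A\|_r+\|A_0\|_2+\|b\|_{L^4(\partial\Omega)}\big).
\]
\end{prop}

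\begin{proof}[Proof of Lemma \ref{linear}]
Let $u=\cU\pi$ and $G=\nu\ddiv u-\pi$. By the Sobolev and trace inequalities,
\[
\|\nabla u\|_2+\|u\|_4+\|u\|_{L^4(\partial\Omega)}\le C\|\pi\|_2.
\]
We extend $n$ to a $C^{1,\theta}$ field on $\overline\Omega$ and define the matrix $B\in C^{0,\theta}$ by $Bv\cdot\phi=v\cdot(\phi\cdot\nabla)n$. We shall use that $\sup_x\int_{\partial\Omega}|x-y|^{-\beta}\,\dd S_y<\infty$ for $\beta<2$.

\smallskip
{\bf Step I.} We represent $G$ by the boundary values of $u$. Recall the classical identity
\begin{equation}\label{parts}
\int_\Omega\big(\nabla v:(\nabla\phi)^T-\ddiv v\ddiv\phi\big)=-\int_{\partial\Omega}Bv\cdot\phi,\qquad v,\phi\in V.
\end{equation}
Indeed, for smooth $v$ the integrand is $\ddiv((\phi\cdot\nabla)v-\phi\ddiv v)$. So the left hand side equals $\int_{\partial\Omega}n\cdot(\phi\cdot\nabla)v$ for every $v\in C^1(\overline\Omega)$. If $v\cdot n=0$ on $\partial\Omega$, differentiating this relation along $\phi$ gives \eqref{parts}. Such fields are dense in $V$, as one sees by splitting off $(v\cdot n)n\in H^1_0$.

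By \eqref{parts}, the equation for $u$ takes the form
\begin{equation}\label{lame}
\mu\int_\Omega\nabla u:\nabla\phi+\int_\Omega(G-\mu\ddiv u)\ddiv\phi=\int_{\partial\Omega}(\mu Bu-fu)\cdot\phi,\qquad\phi\in V.
\end{equation}
Take $\phi=\nabla\psi$, with $\psi\in H^2(\Omega)$ as in Proposition \ref{neumann}(a). Since $\nabla\phi$ is symmetric, a second use of \eqref{parts} gives
\[
-\int_\Omega G\xi=\int_{\partial\Omega}g\cdot\nabla_\tau\psi,\qquad g=2\mu Bu-fu,
\]
where $\nabla_\tau$ is the tangential gradient. As $\xi$ is arbitrary with zero mean, there is a constant $G_0$ such that
\[
G=G_0-I,\qquad I(x)=\int_{\partial\Omega}g(y)\cdot\nabla_\tau\Gamma(y,x)\,\dd S_y.
\]

\smallskip
{\bf Step II.} We show that $g$ is H\"older continuous. By H\"older's inequality,
\[
|I(x)|^4\le C\int_{\partial\Omega}\frac{|g(y)|^4}{|x-y|^{5/2}}\,\dd S_y\;\Big(\int_{\partial\Omega}\frac{\dd S_y}{|x-y|^{11/6}}\Big)^3 .
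\]
Hence $\|I\|_4\le C\|\pi\|_2$. It follows that $|G_0|\le C\|G+I\|_2\le C\|\pi\|_2$, and so $\|G\|_r+\|\ddiv u\|_r\le C\|\pi\|_r$.

For $k=1,2,3$ let $X=e_k-n_kn$ and $w=u\cdot X$. On $\partial\Omega$ the field $X$ is tangential and $w=u_k$. We may thus take $\phi=\zeta X$ in \eqref{lame}, for any $\zeta\in H^1(\Omega)$. Since
\[
\nabla u:\nabla(\zeta X)=\nabla w\cdot\nabla\zeta-\sum_ju_j\nabla X_j\cdot\nabla\zeta+\zeta\,\nabla u:\nabla X,
\]
Proposition \ref{neumann}(b) gives $\|w\|_{W^{1,r}}\le C\|\pi\|_r$. By Morrey's embedding,
\[
\|g\|_{C^{0,\alpha}(\partial\Omega)}\le C\|\pi\|_r,\qquad\alpha=\min\{\theta,1-3/r\}.
\]

\smallskip
{\bf Step III.} Given $x\in\Omega$, let $x^*$ be a nearest boundary point, so that $|y-x^*|\le2|y-x|$ for $y\in\partial\Omega$. The divergence theorem on the closed surface $\partial\Omega$ yields
\[
I(x)=\int_{\partial\Omega}\big(g(y)-g(x^*)\big)\cdot\nabla_\tau\Gamma(y,x)\,\dd S_y+g(x^*)\cdot\int_{\partial\Omega}\Gamma(y,x)\,(\ddiv_\tau n)\,n\,\dd S_y.
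\]
Both terms are at most $C\|\pi\|_r\int_{\partial\Omega}|x-y|^{\alpha-2}\,\dd S_y\le C\|\pi\|_r$ in absolute value.
\end{proof}

\section{Existence for the approximate system}\label{existence_sect}

We now complete the proof of Theorem \ref{appr_th}. Here $\eps$ and $T$ are fixed, and the constants may depend on them. Take $M$ from Lemma \ref{apriori} and $\chi\in C_c^\infty(\mathbb{R};[0,1])$ with $\chi=1$ on $[0,2M]$. We first solve the \emph{truncated system}, that is, \eqref{approx} with $\chi(\vr)\omega_i$ in place of $\omega_i$ and with $u=\cU(\chi(\vr)p)$. By Lemma \ref{linear}, such a velocity satisfies
\begin{equation}\label{Lambda}
\|u(t)\|_{H^1}+\|\ddiv u(t)\|_\infty\le\Lambda
\end{equation}
with a constant $\Lambda>0$ independent of the densities.

\subsection{The Galerkin scheme}

Consider the nonnegative function
\[
E(\vec\vr\,)=\sum_i\Big(h_i(\vr_i)+\eps(\vr_i\log\vr_i-\vr_i+1)\Big)+\frac{\vr^2}{2},\qquad
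w_i:=\frac{\partial E}{\partial\vr_i}=h_i'(\vr_i)+\eps\log\vr_i+\vr.
\]
The map $\vec\vr\mapsto\vec w$ is a diffeomorphism of $(0,\infty)^N$ onto $\mathbb{R}^N$. Indeed, $D^2E>0$, and for any $z\in\mathbb{R}^N$ the coercive function $E(\vec\vr\,)-z\cdot\vec\vr$ has a unique minimum point, which is interior because of the logarithms. We take $\vec w$ as the unknown, so the densities are automatically positive.

Let $Y_k\subset C^1(\overline\Omega)$ be spanned by the first $k$ eigenfunctions of the Neumann Laplacian, and let $P_k$ be the $L^2$ projection onto $Y_k$. Choose $\vec w^k(0)\in Y_k^N$ so that the corresponding densities are uniformly bounded and converge to $\vr_{0,i,\eps}$ in $L^2$. To do so, approximate the data by smooth positive functions that are constant near $\partial\Omega$. For these the eigenfunction expansion of $\vec w$ converges in $H^2$, hence uniformly. Finally, choose $\delta_k\downarrow0$ with $\delta_k\|\vec w^k(0)\|_2^2\le1$.

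Omitting the index $k$ on the unknowns, we look for $\vec w\in C^1([0,T];Y_k^N)$ with
\begin{equation}\label{galerkin}
\frac{\dd}{\dd t}\int_\Omega(\vr_i+\delta_kw_i)\zeta=\int_\Omega\Big((\vr_iu-F_i-\eps\nabla\vr_i)\cdot\nabla\zeta+\chi(\vr)\omega_i\zeta\Big),\qquad\zeta\in Y_k,
\end{equation}
where $u=\cU(\chi(\vr)p)$. This is a system of ODEs with a positive definite mass matrix, so it has a local solution.

We test it with $w_i$ and sum over $i$. For the convective terms, $\sum_i\vr_i\nabla w_i=\nabla(p+\eps\vr+\vr^2/2)$. By \eqref{Lambda} they contribute at most $C\int_\Omega(1+E)$. On the support of $\chi(\vr)$ we have $-C\vr_i\le\omega_i\le C$ by \eqref{omega}, so $\chi(\vr)\omega_iw_i\le C$. For the fluxes, \eqref{dissipation} and $\sum_iF_i=0$ give
\[
\sum_i(F_i+\eps\nabla\vr_i)\cdot\nabla w_i
=\sum_i\frac{|F_i|^2+\eps F_i\cdot\nabla\vr_i+\eps^2|\nabla\vr_i|^2}{\vr_i}+\eps\sum_ih_i''(\vr_i)|\nabla\vr_i|^2+\eps|\nabla\vr|^2,
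\]
and the $i$-th numerator is at least $\frac12\eps^2|\nabla\vr_i|^2$. Gronwall's lemma now yields, uniformly in $k$,
\begin{equation}\label{gal_bounds}
\sup_t\int_\Omega\big(E(\vec\vr\,)+\delta_k|\vec w|^2\big)+\int_{Q_T}\Big(|\nabla\vr|^2+\sum_i|\nabla\sqrt{\vr_i}|^2+\sum_i\big|\nabla\vr_i^{\gamma_i/2}\big|^2\Big)\le C.
\end{equation}
In particular, the solution extends to $[0,T]$.

\subsection{Limit passage with $k\to\infty$}

We write the fluxes as
\begin{equation}\label{Fhalf}
F_i=\sum_j\frac{2}{m_j}\Big(\mathbf{1}_{i=j}-\frac{\vr_i}{\vr}\Big)\vr_j^{\gamma_j/2}\,\nabla\vr_j^{\gamma_j/2}.
\end{equation}
By \eqref{gal_bounds}, $F_i$ is bounded in $L^2(0,T;L^1)$. Also $\vr_i$ is bounded in $L^\infty(0,T;L^2)$, and $\nabla\vr_i=2\sqrt{\vr_i}\,\nabla\sqrt{\vr_i}$ in $L^2(0,T;L^{4/3})$. For fixed $l$, \eqref{galerkin} then bounds $P_l(\vr_i+\delta_kw_i)$ in $H^1(0,T;Y_l)$, while $\delta_kw_i\to0$ in $L^\infty(0,T;L^2)$. So $P_l\vr_i$ is relatively compact in $L^2(Q_T)$. Since $W^{1,4/3}$ embeds compactly in $L^2$, we also have $\vr_i-P_l\vr_i\to0$ in $L^2(Q_T)$ as $l\to\infty$, uniformly in $k$.

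Hence a subsequence of the densities converges in $L^2(Q_T)$ and a.e., and the velocities converge in $L^2(0,T;V)$. The coefficients of the gradients in \eqref{Fhalf} are continuous functions on $[0,\infty)^N$. They are bounded in $L^{10/3}(Q_T)$ by \eqref{gal_bounds}, so they converge strongly in $L^2(Q_T)$, while the gradients converge weakly. The limit therefore solves the truncated system, with the right initial values, for all $\zeta\in\bigcup_lY_l$. It satisfies $\vr_i\ge0$ and $\vr,\sqrt{\vr_i}\in L^2(0,T;H^1)$.

\subsection{Removal of the truncation}

Summing the equations gives $\partial_t\vr+\ddiv(\vr u)=\eps\Delta\vr$. This holds with all test functions in $H^1$, because $\vr u,\nabla\vr\in L^2(Q_T)$. In particular $\vr\in C([0,T];L^2)$.

Suppose that $\vr\le M$ on $[0,t_0]$, as is the case for $t_0=0$. We repeat \eqref{level} with $\kappa(t)=Me^{\Lambda(t-t_0)}$. By \eqref{Lambda},
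\[
\frac{\dd}{\dd t}\int_\Omega(\vr-\kappa)_+^2\le\Lambda\int_\Omega(\vr^2-\kappa^2)_+-2\Lambda\kappa\int_\Omega(\vr-\kappa)_+=\Lambda\int_\Omega(\vr-\kappa)_+^2 .
\]
Thus $\vr\le2M$ up to the time $t_1=\min\{T,t_0+\Lambda^{-1}\log2\}$. On $[0,t_1]$ we then have $\chi(\vr)=1$, and all fluxes are square integrable. So $(\vec\vr,u)$ is a weak solution of \eqref{approx} on this interval, and Lemma \ref{apriori} improves the bound to $\vr\le M$. After finitely many steps we reach $T$. Theorem \ref{appr_th} is proved. \qed

\section{End of the proof of Theorem \ref{positive_th}}\label{limit_sect}

We shall use the standard $L^2$ balance for the continuity equation.

\begin{prop}\label{balance}
Let $v,b\in L^\infty(Q_T)$, $v\in C([0,T];(H^1)^*)$ and $u\in L^2(0,T;V)$ satisfy $\partial_tv+\ddiv(vu)=b$ in the sense of distributions in $Q_T$. Then for a.e.\ $t$
\[
\int_\Omega v(t)^2=\int_\Omega v(0)^2+\int_{Q_t}\big(2vb-v^2\ddiv u\big).
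\]
\end{prop}

\begin{proof}
Put $v=v(0)$, $u=0$ and $b=0$ for $t<0$. The equation then holds in $(-\infty,T)\times\Omega$. By the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL}, a bounded solution with velocity in $L^2_tH^1_x$ is renormalized, so in the same set
\[
\partial_tv^2+\ddiv(v^2u)=2vb-v^2\ddiv u.
\]
We test this with $\eta_\delta=\min\{1,d/\delta\}\in H^1_0(\Omega)$, where $d$ is the distance to $\partial\Omega$. Near the boundary $u\cdot\nabla d$ is an $H^1$ function with zero trace. By Hardy's inequality, $|u\cdot\nabla\eta_\delta|\le\mathbf{1}_{d<\delta}\,|u\cdot\nabla d|/d$ tends to zero in $L^2(Q_T)$ as $\delta\to0$, and the claim follows.
\end{proof}

Let $(\vec\vr_\eps,u_\eps)$ be as in Theorem \ref{positive_th}. From now on the constants may depend on $c$ and $T$. We have $c\le\vr_{i,\eps}\le M$. By \eqref{bounds} and \eqref{Fq}, $u_\eps$ and $q_{ij,\eps}$ are bounded in $L^2(0,T;H^1)$, and $\eps\nabla\vr_{i,\eps}\to0$ in $L^2(Q_T)$. By \eqref{approx}, $\partial_t\vr_{i,\eps}$ is bounded in $L^2(0,T;(H^1)^*)$. The Arzel\`a--Ascoli theorem gives a subsequence with
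\[
\vr_{i,\eps}\to\vr_i\ \text{ in }C([0,T];(H^1)^*),\qquad u_\eps\rightharpoonup u\ \text{ in }L^2(0,T;V).
\]
The densities also converge weakly in $L^2(Q_T)$, and weakly in $L^2(\Omega)$ at each time. In particular $c\le\vr_i\le M$. Put
\[
s_i=\vr_{i,\eps}-\vr_i,\qquad \vec s=(s_1,\dots,s_N),\qquad s=\sum_is_i=\vr_\eps-\vr.
\]
These convergences show that for every $t$
\begin{equation}\label{product}
\int_{Q_t}s_i\,(g_\eps+g)\to0\qquad\text{if $g_\eps$ is bounded in $L^2(0,T;H^1)$ and $g\in L^2(Q_T)$ is fixed.}
\end{equation}
Taking $g_\eps=u_\eps\cdot\phi$ with smooth $\phi$, we see that $\vr_{i,\eps}u_\eps\rightharpoonup\vr_iu$ in $L^2(Q_T)$. Hence $\partial_t\vr+\ddiv(\vr u)=0$. Below, $o(1)$ refers to $\eps\to0$ with $t$ fixed.

\smallskip
{\bf Step I.} We bound $\vec s$ by $s$. On $[c,M]$ each $h_i''$ lies between two positive constants. Therefore
\begin{align*}
\frac1C\|\vec s\,\|_{L^2(Q_t)}^2&\le\sum_i\int_{Q_t}s_i\big(h_i'(\vr_{i,\eps})-h_i'(\vr_i)\big)\\
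&=\int_{Q_t}s\,\big(h_1'(\vr_{1,\eps})-h_1'(\vr_1)\big)+\sum_i\int_{Q_t}s_i\,(q_{i1,\eps}-q_{i1}),
\end{align*}
where $q_{i1}=h_i'(\vr_i)-h_1'(\vr_1)$ is a fixed bounded function. The last sum is $o(1)$ by \eqref{product}. The other term is at most $C\|s\|_{L^2(Q_t)}\|\vec s\,\|_{L^2(Q_t)}$. By Young's inequality,
\begin{equation}\label{first}
\|\vec s\,\|_{L^2(Q_t)}^2\le C\|s\|_{L^2(Q_t)}^2+o(1).
\end{equation}

\smallskip
{\bf Step II.} We bound the growth of $s$ by $\vec s$. Testing the equation for $\vr_\eps$ with $\vr_\eps$ gives
\[
\int_\Omega\vr_\eps(t)^2\le\int_\Omega\vr_\eps(0)^2-\int_{Q_t}\vr_\eps^2\ddiv u_\eps.
\]
We subtract the identity of Proposition \ref{balance} for $\vr$ and use $\vr_\eps^2-\vr^2=s^2+2\vr s$. The initial values converge strongly, $s(t)\rightharpoonup0$ and $\ddiv u_\eps\rightharpoonup\ddiv u$. So for a.e.\ $t$
\[
\int_\Omega s(t)^2\le-\int_{Q_t}(s^2+2\vr s)\ddiv u_\eps+o(1).
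\]
In the term with $s^2$ we use $|\ddiv u_\eps|\le C$. In the term with $\vr s$ we write
\[
u_\eps=\cU p(\vec\vr\,)+\cU\big(p(\vec\vr_\eps)-p(\vec\vr\,)\big).
\]
The first part does not depend on $\eps$, so it contributes $o(1)$ by \eqref{product}. The second has norm at most $C\|\vec s\,\|_{L^2(Q_t)}$ in $L^2(0,t;H^1)$, because $p$ is Lipschitz on $[0,M]^N$. Thus
\begin{equation}\label{second}
\int_\Omega s(t)^2\le C\|\vec s\,\|_{L^2(Q_t)}^2+o(1).
\end{equation}

\smallskip
{\bf Step III.} The function $D(t)=\limsup_{\eps\to0}\int_\Omega s(t)^2$ is bounded and measurable. By \eqref{first}, \eqref{second} and Fatou's lemma,
\[
D(t)\le C\int_0^tD(\tau)\,\dd\tau\qquad\text{for a.e. }t.
\]
Gronwall's lemma gives $D=0$ a.e. Hence $s\to0$ in $L^2(Q_T)$, and \eqref{first} shows that $\vr_{i,\eps}\to\vr_i$ in $L^2(Q_T)$ for all $i$. As the densities are bounded, they converge in every $L^r(Q_T)$, $r<\infty$.

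It follows that $\omega_i(\vec\vr_\eps)\to\omega_i(\vec\vr\,)$ in $L^2(Q_T)$, that $u_\eps\to\cU p(\vec\vr\,)$ in $L^2(0,T;H^1)$, and that $q_{ij,\eps}\rightharpoonup q_{ij}$ in $L^2(0,T;H^1)$. The coefficients $\vr_{i,\eps}\vr_{j,\eps}/\vr_\eps$ are bounded and converge strongly, so
\[
F_{i,\eps}\rightharpoonup\sum_j\frac{\vr_i\vr_j}{\vr}\nabla q_{ij}=F_i\qquad\text{in }L^2(Q_T).
\]
We can now pass to the limit in every term of \eqref{approx}. The initial values are attained because of the convergence in $C([0,T];(H^1)^*)$. Theorem \ref{positive_th} is proved. \qed

\section{The case with non-diffusing components}\label{general_sect}

Finally, we consider the variant discussed in \cite[Section 5]{MNS}, in which only the first $N_1$ components diffuse. With $\vr^{(1)}=\sum_{i\le N_1}\vr_i$ and $p^{(1)}=\sum_{i\le N_1}p_i$, the fluxes are
\[
F_i=\nabla p_i-\frac{\vr_i}{\vr^{(1)}}\nabla p^{(1)}\quad\text{for }i\le N_1,\qquad F_i=0\quad\text{for }i>N_1.
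\]
Formulas \eqref{Fq}, \eqref{dissipation} and \eqref{Fhalf} then hold with $i,j\le N_1$ and with $\vr^{(1)},p^{(1)}$ in place of $\vr,p$.

\begin{prop}
Theorems \ref{appr_th} and \ref{positive_th} hold for these fluxes. The assumption $\vr_{i,\eps}\ge c$ is needed only for $i\le N_1$, and the other densities may vanish.
\end{prop}

\begin{proof}
We still have $\sum_iF_i=0$, so with the above formulas Sections \ref{apriori_sect} and \ref{existence_sect} apply unchanged. For $j>N_1$, testing the $j$-th equation with $\vr_{j,\eps}$ bounds $\sqrt\eps\nabla\vr_{j,\eps}$ in $L^2(Q_T)$. We therefore obtain weak limits and \eqref{product} as before.

Let $v$ run through $\vr^{(1)},\vr_{N_1+1},\dots,\vr_N$. Step I of Section \ref{limit_sect}, applied to the diffusing components, gives
\[
\|\vec s\,\|_{L^2(Q_t)}^2\le C\sum_v\|v_\eps-v\|_{L^2(Q_t)}^2+o(1).
\]
Each $v_\eps$ solves $\partial_tv_\eps+\ddiv(v_\eps u_\eps)=\eps\Delta v_\eps+b(\vec\vr_\eps)$, where $b$ is the corresponding sum of reaction rates. Let $\bar b$ be the weak limit of $b(\vec\vr_\eps)$ along a subsequence. When Step II is repeated for $v$, the only new term is
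\[
2\int_{Q_t}\big(v_\eps b(\vec\vr_\eps)-v\bar b\big)=2\int_{Q_t}(v_\eps-v)\big(b(\vec\vr_\eps)-b(\vec\vr\,)\big)+o(1)\le C\|\vec s\,\|_{L^2(Q_t)}^2+o(1).
\]
So \eqref{second} holds with $v_\eps-v$ in place of $s$. Step III, with $D(t)=\limsup_{\eps\to0}\sum_v\int_\Omega(v_\eps-v)(t)^2$, completes the proof.
\end{proof}

\end{document}
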